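\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\UD}{UD}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\B}{Big}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\GBG}{\mathbb{B}}
\newcommand{\Graf}{\mathsf{\Gamma}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\frSLP}{\mathfrak{S}_{\mathrm{LP}}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
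\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Edge labels and flats in graph braid groups]{Edge labels, flats, and the hierarchical geometry of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Oh, and Park built a hierarchically hyperbolic structure on graph braid groups out of legal pairs, showed that it lies in the class $\Xi$, and used it to find the largest rank of a free abelian subgroup. We give short proofs of these results. A legal-pair lift is what can be reached from one configuration by moving particles along a prescribed set of edges, and the factor-system axioms follow directly from this description. Membership in $\Xi$ and the rank formula both come from reading the edge labels of the hyperplanes that cut a periodic flat. The proof of the rank formula uses no hierarchical hyperbolicity.
\end{abstract}

\maketitle

\section{Introduction}

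Let $\Graf$ be a connected finite graph. The graph braid group $\GBG_n(\Graf)$ is the fundamental group of the space $\UC_n(\Graf)$ of $n$-point subsets of $\Graf$. Abrams \cite{Abr00} introduced a compact nonpositively curved cube complex $\UD_n(\Graf)$, which has the homotopy type of $\UC_n(\Graf)$ once $\Graf$ is finely subdivided. Crisp and Wiest \cite{CW04} labeled each edge of this complex by the edge of $\Graf$ along which a particle moves, and so embedded $\GBG_n(\Graf)$ in a right-angled Artin group (RAAG). Genevois \cite{Gen21} used the same labels to decide which graph braid groups are hyperbolic.

By the work of Behrstock, Hagen, and Sisto \cite{BHS17}, these groups are hierarchically hyperbolic groups (HHGs). Berlyne \cite{Ber21} proposed to describe the domains by subgraphs of $\Graf$. An, Oh, and Park \cite{AOP26} pointed out a problem with that description and constructed the \emph{legal-pair hierarchy}, whose domains come from subgraphs with particle distributions. Their central theorem is that this hierarchy exists and lies in the class $\Xi$, where the RAAG-embedding theory of Oh and Park \cite{OP26} applies. Its first application is a formula for the largest rank of a free abelian subgroup.

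The aim of this paper is to prove both statements, in full generality, by short arguments in the cube complex. We do not revisit the further applications to RAAG subgroups in \cite{AOP26}. No result of \cite{AOP26} or \cite{OP26} is used in our proofs.

\begin{convention}
Graphs are finite and simplicial, and $\Graf$ has at least one edge. Edges are closed, so disjoint edges have no common endpoint. A vertex is \emph{essential} when its degree is $3$ or more.
\end{convention}

\subsection{Main application}

We start with the statement that can be made without the hierarchy.

\begin{theorem}[Free abelian rank formula, {\cite[Theorem~1.1]{AOP26}}]\label{Thm:Rank}
Let $\Graf$ be a connected finite graph and $n\geq2$. The largest rank of a free abelian subgroup of $\GBG_n(\Graf)$ equals the largest value of $p+q$ over all pairwise disjoint families of $p$ embedded cycles and $q$ essential vertices in $\Graf$ with $p+2q\leq n$.
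\end{theorem}

The lower bound is a known construction \cite[Proposition~3.6]{AO26}, which we recall. In \cite{AOP26}, the upper bound requires the hierarchy, the classification of its nesting-minimal unbounded domains, and a general bound on abelian subgroups of HHGs.

Here is the argument that replaces them. A subgroup $\Z^r$ preserves an $r$-dimensional flat, and the labels of the hyperplanes cutting this flat form a subgraph of $\Graf$. Two hyperplanes whose labels meet cannot cross, so they cut the flat in parallel directions. At least $r$ directions occur, so the subgraph has at least $r$ components. Each component carries a nontrivial braid. It therefore contains a cycle and a particle, or an essential vertex and two particles.

\subsection{The legal-pair hierarchy}

The terms in the next statement are defined in Sections~\ref{Sec:Prelim} and~\ref{Sec:Legal}.

\begin{theorem}[The legal-pair hierarchy, {\cite[Theorem~1.5]{AOP26}}]\label{Thm:Main}
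Let $\Graf$ be a connected finite graph and $2\leq n<\#V(\Graf)$. The legal-pair lifts form a factor system in the universal cover of $\UD_n(\Graf)$. The HHG structure $\frSLP$ on $\pi_1\UD_n(\Graf)$ defined by its non-singleton members belongs to $\Xi$.
\end{theorem}

We describe a legal-pair lift by a vertex $x$ of the universal cover and a set $S$ of edges of $\Graf$. The vertex records both the particle distribution and the choice of lift. This removes the need for the witnesses, standard paths, standard representatives, and double cosets of \cite{AOP26}, and it gives a closed formula for gate projections.

The substantial condition in the definition of $\Xi$ is that a power of each infinite-order element splits along its active domains. We obtain the splitting from the flat argument above with $r=1$. This identifies the active domains explicitly, requires no power, and avoids the classification of automorphisms of hierarchically hyperbolic spaces \cite{DHS17}.

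The ingredients have precedents. The labels are those of \cite{CW04,Gen21}, and our factors are modeled on the standard subcomplexes for RAAGs in \cite[\S8]{BHS17}. Sorting hyperplanes by the direction in which they cut a flat is a device used by Caprace--Sageev \cite[\S7]{CS11} and Wise--Woodhouse \cite{WW17}. Our splitting of an element is the counterpart of Servatius's pure factors \cite{Ser89}. Our description of its active domains is the counterpart of the Kim--Koberda criterion for loxodromic elements of a RAAG \cite{KK14}.

\subsection{Outline of the paper}

Section~\ref{Sec:Prelim} collects the definitions and the standard facts that we use. Section~\ref{Sec:Factor} establishes the factor system, and Section~\ref{Sec:Hierarchy} completes the proof of Theorem~\ref{Thm:Main}. Section~\ref{Sec:Rank} proves Theorem~\ref{Thm:Rank}. From Sections~\ref{Sec:Factor} and~\ref{Sec:Hierarchy}, that proof needs only Lemma~\ref{Lem:Basic} and Proposition~\ref{Prop:Flat}.

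\section{Preliminaries}\label{Sec:Prelim}

\subsection{\texorpdfstring{$\CAT(0)$}{CAT(0)} cube complexes and factor systems}

Let $Y$ be a compact connected nonpositively curved cube complex, with universal cover $X$ and deck group $G$. We write $d$ for the combinatorial distance between vertices of $X$, which counts separating hyperplanes. For a convex subcomplex $K$, the \emph{gate} $\frg_K(y)$ is the vertex of $K$ nearest to the vertex $y$. The gates of the vertices of a subcomplex $K'$ span the \emph{gate projection} $\frg_K(K')$. Convex subcomplexes are \emph{parallel} when the same hyperplanes cross them.

The following facts are standard; see \cite[\S2]{BHS17} and \cite[II.4.14]{BH99}.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C:Half} A hyperplane bounds two open halfspaces. These and their closures are convex in the $\CAT(0)$ metric. Two hyperplanes cross exactly when all four intersections of their halfspaces contain vertices.
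\item\label{C:Gate} Let $a$ be a vertex of a convex subcomplex $K$. A vertex $y$ lies in $K$ exactly when every hyperplane separating $a$ from $y$ crosses $K$. A hyperplane separates $\frg_K(y)$ from $\frg_K(y')$ exactly when it crosses $K$ and separates $y$ from $y'$.
\item\label{C:Bridge} Let $a\in K$ and $b\in K'$ be a closest pair of vertices of two convex subcomplexes. Every hyperplane separating $a$ from $b$ separates $K$ from $K'$. The subcomplex $\frg_K(K')$ is convex, contains $a$, and is crossed by exactly the hyperplanes that cross both $K$ and $K'$.
\item\label{C:Local} A connected subcomplex of $Y$ whose vertex links are full subcomplexes of those of $Y$ is $\pi_1$-injective, and its lifts to $X$ are convex.
\end{enumerate}

\begin{theorem}[Flat torus theorem, {\cite[II.2.8, II.6.10, II.7.1]{BH99}}]\label{Thm:Flat}
The group $G$ is torsion-free. A subgroup $A\cong\Z^r$ of $G$ preserves a subspace $\Pi\subseteq X$ that is convex and isometric to $\R^r$ in the $\CAT(0)$ metric, and $A$ acts on $\Pi$ as a lattice of translations.
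\end{theorem}

\begin{definition}[Factor system]
A \emph{factor system} is a family of nonempty convex subcomplexes of $X$ such that:
\begin{enumerate}
\item $X$ is a member;
\item so is each non-singleton convex subcomplex parallel to a combinatorial hyperplane;
\item the number of members through a vertex is uniformly bounded;
\item for some $\xi\geq0$ and all members $F,F'$, the projection $\frg_F(F')$ is a member or has diameter less than $\xi$.
\end{enumerate}
\end{definition}

\subsection{Hierarchical terminology and the class \texorpdfstring{$\Xi$}{Xi}}

Take a $G$-invariant factor system without singletons and with $\xi=1$. By \cite[Remarks~13.2 and~13.5]{BHS17}, it defines an HHG structure $(G,\frS)$ with the following data.

The \emph{domains} $U=[F]\in\frS$ are the parallelism classes of members. We have $V\sqsubseteq U$ when a representative of $V$ lies in a representative of $U$; every representative of $U$ then contains one of $V$. We have $U\bot V$ when $U$ and $V$ are represented by the two fibers through a vertex of a convex product subcomplex. Orthogonality passes to nested domains. The parallel copies of $F$ are the \emph{$\mathbf F_U$-fibers} of a convex product $\mathbf P_U=\mathbf F_U\times\mathbf E_U$, where $\mathbf F_U=F$. We put $\frS_U=\{V\mid V\sqsubseteq U\}$.

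The graph $\cC U$ has a vertex for each hyperplane of $F$, and two of these are adjacent when their carriers in $F$ meet. It also has a cone vertex for each $V\in\frS_U\setminus\{U\}$, adjacent to the hyperplanes crossing a representative of $V$. The projection $\pi_U(y)$ is the clique of hyperplanes whose carriers in $F$ contain $\frg_F(y)$.

A domain $U$ is \emph{unbounded} if $\cC U$ is. The \emph{rank} of the structure is the largest size of a pairwise orthogonal set of unbounded domains. For $g\in G$, the set $\B(g)$ of \emph{active domains} consists of those $U$ for which $\pi_U(\langle g\rangle x)$ is unbounded; the choice of the vertex $x$ is immaterial.

Let $G_U$ be the group of elements that preserve every $\mathbf F_U$-fiber. An element $g$ is \emph{axial} if $m\mapsto g^mx$ is a quasi-isometric embedding. By Theorem~\ref{Thm:Flat}, every $g\neq1$ is axial. An axial element $g$ is \emph{strongly fully supported} on $U$ if $g\in G_U$ and $U\in\B(g)$. We use the definition of $\Xi$ in the form stated in \cite{AOP26}.

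\begin{definition}[The class $\Xi$]\label{Def:Xi}
The structure $(G,\frS)$ belongs to $\Xi$ if it has the following properties.
\begin{enumerate}
\item \emph{$\mathbf F_U$ stabilizers.} For each $U$, the action of $G_U$ on $(\mathbf F_U,\frS_U)$ is an HHG structure. That is, it is proper and cocompact on $\mathbf F_U$ and has finitely many orbits in $\frS_U$.
\item \emph{Orthogonal decomposition.} If $g$ has infinite order and $\B(g)=\{U_1,\dots,U_k\}$, then a positive power of $g$ equals $h_1\cdots h_k$ with $h_i$ strongly fully supported on $U_i$.
\item \emph{Commutativity.} Elements strongly fully supported on orthogonal domains commute.
\end{enumerate}
\end{definition}

\subsection{Graph braid groups}

The cubes of $\UD_n(\Graf)$ are the sets of $n$ pairwise disjoint cells of $\Graf$, and the dimension of a cube is the number of edges in the set. Thus a vertex is a set of $n$ occupied vertices of $\Graf$. An edge moves one particle along an edge of $\Graf$, which is its \emph{label}.

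The edges at a vertex have distinct labels, and they span a cube exactly when their labels are pairwise disjoint. Hence links are flag, and $\UD_n(\Graf)$ is nonpositively curved. If $\Graf$ is connected and $n\le\#V(\Graf)$, then $\UD_n(\Graf)$ is connected, as one sees by sliding particles along a spanning tree.

Call a connected graph \emph{sufficiently subdivided for $n$} if it has more than $n$ vertices, its cycles have length at least $n+1$, and its paths between distinct vertices of degree other than $2$ have length at least $n-1$.

\begin{theorem}[Discrete models, \cite{Abr00,KKP12,PS14}]\label{Thm:Abrams}
If $\Graf$ is sufficiently subdivided for $n\geq 2$, then $\UC_n(\Graf)$ deformation retracts onto $\UD_n(\Graf)$.
\end{theorem}

\section{The legal-pair factor system}\label{Sec:Factor}

From now on, $\Graf$ is connected, $2\leq n<\#V(\Graf)$, and $Y=\UD_n(\Graf)$. We assume nothing about subdivision until Section~\ref{Sec:Rank}. The labels lift to $G$-invariant labels on the edges of $X$. Opposite sides of a square have the same label, so each hyperplane has a label, and
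\begin{equation}\label{Eq:Cross}
\text{hyperplanes that cross have disjoint labels.}
\end{equation}

\subsection{Legal pairs}\label{Sec:Legal}

A \emph{legal pair} $(\sfL,\bfn)$ of norm $n$ is a subgraph $\sfL\subseteq\Graf$ with a distribution $\bfn$ of $n$ particles among its components, subject to two rules. Each one-vertex component gets one particle. Each other component gets at least one particle, and fewer particles than it has vertices. The pair determines the connected subcomplex
\[\UD_{\bfn}(\sfL)=\prod_{\sfL_i\in\pi_0(\sfL)}\UD_{\bfn(\sfL_i)}(\sfL_i)\subseteq Y.\]
The components of the preimages of these subcomplexes in $X$ are the \emph{legal-pair lifts}.

\begin{definition}[Factors]
Let $x$ be a vertex of $X$ and $S\subseteq E(\Graf)$. The vertices of $X$, together with the cubes all of whose labels lie in $S$, form a subcomplex. Its component containing $x$ is the \emph{factor} $F(x,S)$. We write $G(x,S)$ for the stabilizer of this factor in $G$, and $S^\perp$ for the set of edges of $\Graf$ disjoint from every edge in $S$.
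\end{definition}

Since $gF(x,S)=F(gx,S)$, we have $g\in G(x,S)$ exactly when $gx\in F(x,S)$. The \emph{type} of a factor is the set of labels that actually occur in it. A factor of type $S$ equals $F(y,S)$ for each of its vertices $y$. The \emph{components} of $S$ are the edge sets of the components of the subgraph $\bigcup_{e\in S}e$.

\begin{lemma}[Factors and legal pairs]\label{Lem:Basic}\leavevmode
\begin{enumerate}
\item The factors are convex, and they are exactly the legal-pair lifts.
\item If $T\subseteq S^\perp$, then
\[F(x,S\cup T)=F(x,S)\times F(x,T),\qquad G(x,S\cup T)=G(x,S)\times G(x,T).\]
The action is coordinatewise, and the fibers through a vertex $y$ are $F(y,S)$ and $F(y,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Graf_S$ be the graph with vertex set $V(\Graf)$ and edge set $S$. Then $F(x,S)$ is a lift of a component $Y(x,S)$ of $\UD_n(\Graf_S)\subseteq Y$. The links of $Y(x,S)$ are full. By \ref{C:Local}, $F(x,S)$ is convex, and it is the universal cover of $Y(x,S)$ with deck group $G(x,S)$.

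A component of $\UD_n(\Graf_S)$ is specified by the number of particles in each component of $\Graf_S$. Delete the unoccupied components of $\Graf_S$, and replace each fully occupied component by its vertices. This gives a legal pair with the same subcomplex. Conversely, $\UD_{\bfn}(\sfL)$ is a component of $\UD_n(\Graf_{E(\sfL)})$. This proves (1).

If $T\subseteq S^\perp$, the particles on the edges of $S$ and those on the edges of $T$ move independently, and the other particles do not move. So $Y(x,S\cup T)=Y(x,S)\times Y(x,T)$. Taking universal covers gives (2).
\end{proof}

\subsection{Construction of the factor system}

\begin{lemma}[Parallel copies and gates]\label{Lem:Gate}\leavevmode
\begin{enumerate}
\item If $F=F(x,S)$ has type $S$, then the convex subcomplexes parallel to $F$ are exactly the fibers $F(y,S)$ of $F(x,S\cup S^\perp)=F\times F(x,S^\perp)$.
\item Let $F=F(a,S)$ and $F'=F(b,T)$, where $a,b$ is a closest pair of vertices. Let $W$ be the set of labels on a geodesic from $a$ to $b$. Then
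\[\frg_F(F')=F(a,\,S\cap T\cap W^\perp).\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of \ref{C:Bridge}, a hyperplane crossing both $K$ and $K'$ crosses every hyperplane separating $a$ from $b$, by \ref{C:Half}. The two labels are then disjoint by \eqref{Eq:Cross}. We use this observation in both parts.

(1) The fibers are parallel to $F$. Conversely, let $K$ be parallel to $F$, and take a closest pair $a\in F$, $b\in K$. By the observation, $b\in F(a,S^\perp)$. So $F(b,S)$ is one of the fibers. It is parallel to $K$ and meets $K$, so it equals $K$ by \ref{C:Gate}.

(2) Put $R=S\cap T\cap W^\perp$. By the observation, every hyperplane crossing both $F$ and $F'$ has its label in $R$. Hence $\frg_F(F')\subseteq F(a,R)$ by \ref{C:Bridge}. On the other hand, $F(a,R)\subseteq F$ and $F(b,R)\subseteq F'$ are parallel fibers of $F(a,R\cup W)$. So every hyperplane crossing $F(a,R)$ crosses both $F$ and $F'$, and \ref{C:Gate} and \ref{C:Bridge} give the reverse inclusion.
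\end{proof}

\begin{proposition}[The factor system]\label{Prop:FS}
The legal-pair lifts form a $G$-invariant factor system with $\xi=0$.
\end{proposition}

\begin{proof}
We have $X=F(x,E(\Graf))$, and at most $2^{\#E(\Graf)}$ factors contain a given vertex. By Lemma~\ref{Lem:Gate}, parallel copies and gate projections of factors are factors. Finally, let $H$ be dual to an edge at $x$ with label $e$. Its carrier lies in
\[F(x,\{e\}\cup\{e\}^\perp)=[0,1]\times F(x,\{e\}^\perp)\]
by \eqref{Eq:Cross}, and so equals this product. Hence combinatorial hyperplanes are factors.
\end{proof}

\subsection{Comparison with rich-family factor systems}

Nothing in this subsection is used later. The Crisp--Wiest map embeds $X$ in the universal cover of the Salvetti complex of a RAAG with generating set $E(\Graf)$. Our factors are the nonempty intersections of $X$ with the standard subcomplexes of that cover. So Lemma~\ref{Lem:Basic} exhibits the legal-pair system as a restricted factor system of the kind considered in \cite[\S8]{BHS17} and \cite{OP26}.

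It is left open in \cite{AOP26} whether the system also comes from a rich family in the crossing graph of $Y$. Every such family contains the link $\Omega$ of each hyperplane of $Y$. Its factor system therefore contains the lifts of each subcomplex spanned by a maximal connected union of edges dual to members of $\Omega$. This forces a negative answer in general.

\begin{example}
Let $\Graf$ be the $5$-cycle $u,a,s,t,b$ with a pendant edge $uw$, and let $n=2$. Let $\Omega$ be the link of the hyperplane dual to $\{st,u\}$. Its labels form the tripod $S=\{ua,ub,uw\}$. The configurations with both particles on this tripod form a hexagon $Y(x,S)$. Two consecutive edges of the hexagon, $\{ua,w\}$ and $\{ub,w\}$, lie in no square. The other four are dual to members of $\Omega$, because the resting particle can slide from $a$ or $b$ to $st$. Thus $\Omega$ contributes a path of length $4$ in $X$ whose set of labels is $S$. This path is not a legal-pair lift, since the factor of type $S$ containing it is a line.
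\end{example}

\section{The legal-pair hierarchy}\label{Sec:Hierarchy}

Removing the singletons from the system in Proposition~\ref{Prop:FS} leaves a factor system with $\xi=1$. Its HHG structure is the legal-pair hierarchy $(G,\frSLP)$.

\subsection{Domains and their relations}

Parallel factors have the same type, so each domain has a type.

\begin{lemma}[Domains]\label{Lem:Domains}
Let $U=[F]$ have type $S$, where $F=F(x,S)$, and let $V$ be a domain of type $T$.
\begin{enumerate}
\item $\mathbf P_U=F(x,S\cup S^\perp)$ and $G_U=G(x,S)$.
\item $V\sqsubseteq U$ if and only if $T\subseteq S$ and there is a vertex $y$ with $U=[F(y,S)]$ and $V=[F(y,T)]$. The same criterion with $T\subseteq S^\perp$ in place of $T\subseteq S$ characterizes $V\bot U$.
\item If $U$ is unbounded, then $S$ has only one component.
\item If $K$ is a factor and $\pi_U(K)$ is unbounded, then $K$ contains a representative of $U$.
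\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equality is Lemma~\ref{Lem:Gate}(1). The stabilizer $G(x,S)$ of the fiber $F$ preserves every fiber, by Lemma~\ref{Lem:Basic}(2).

(2) In both relations, the representatives in the definition share a vertex $y$. The claims then follow from \eqref{Eq:Cross} and Lemma~\ref{Lem:Basic}(2).

(3) Otherwise $F$ is a product of two non-singleton factors. Every hyperplane of one crosses every hyperplane of the other, so $\cC U$ is bounded.

(4) If the factor $\frg_F(K)$ were properly contained in $F$, it would be a point or would be coned off in $\cC U$, and $\pi_U(K)$ would be bounded. So $\frg_F(K)=F$. By \ref{C:Bridge}, the factor $\frg_K(F)$ is parallel to $F$.
\end{proof}

\subsection{Supports of flats}

A flat need not contain a vertex, and it may lie inside a hyperplane. The following convention handles both points.

Orient the edges of $\Graf$. This orients the edges of $X$ in a $G$-invariant way, with opposite sides of squares oriented alike. For a hyperplane $H$, let $H^+$ be the open halfspace into which its dual edges point, and put $H^-=X\setminus H^+$. Both sets are convex. We say that $H$ \emph{cuts} a set if the set meets both $H^+$ and $H^-$.

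For a point $z$ of an oriented cube $[0,1]^m$, let $\lfloor z\rfloor$ be the vertex obtained by rounding each coordinate to the nearest integer, with $1/2$ rounded to $0$. This defines a $G$-equivariant map $X\to X^{(0)}$. For every $H$, we have $z\in H^+$ if and only if $\lfloor z\rfloor\in H^+$.

\begin{proposition}[Support of a flat]\label{Prop:Flat}
Let $A\cong\Z^r$ be a subgroup of $G$ with $r\geq1$, let $\Pi$ be a flat as in Theorem~\ref{Thm:Flat}, and let $x=\lfloor z\rfloor$ for some $z\in\Pi$. Let $\cH$ be the set of hyperplanes cutting $\Pi$, let $S$ be the set of their labels, and let $S_1,\dots,S_k$ be the components of $S$. Then:
\begin{enumerate}
\item $\cH$ is the set of hyperplanes cutting the orbit $Ax$;
\item $A\subseteq G(x,S)=G(x,S_1)\times\dots\times G(x,S_k)$, the projection of $A$ to each $G(x,S_i)$ is nontrivial, and $F(x,S_i)$ has type $S_i$;
\item $r\leq k$.
\end{enumerate}
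\end{proposition}

\begin{proof}
Each $H\in\cH$ partitions $\Pi$ into two nonempty convex sets, one of which is open. They are therefore complementary Euclidean halfspaces. Call their common boundary the \emph{trace} of $H$.

(1) The lattice $Az$ meets every Euclidean halfspace of $\Pi$. So a hyperplane cuts $\Pi$ if and only if it cuts $Az$, or equivalently $Ax$.

(2) By (1), a geodesic from $x$ to $ax$ has all its labels in $S$, for each $a\in A$. So $A\subseteq G(x,S)$, and this group splits by Lemma~\ref{Lem:Basic}(2). Each $e\in S_i$ labels a hyperplane separating $x$ from some $ax$. In the product $F(x,S)=\prod_jF(x,S_j)$, this hyperplane separates $x$ from $a_ix$, where $a_i$ is the $i$th coordinate of $a$. Hence $a_i\neq1$, and $e$ occurs in $F(x,S_i)$.

(3) Two members of $\cH$ with nonparallel traces divide $\Pi$ into four nonempty parts, so they cross by \ref{C:Half}. By \eqref{Eq:Cross}, members with equal or adjacent labels therefore have parallel traces. Since $S_i$ is connected, all members with labels in $S_i$ have parallel traces. So the traces have at most $k$ normal directions. If $k<r$, some line in $\Pi$ is parallel to all of the traces, and no hyperplane cuts it. All its points then round to the same vertex, which is impossible for an unbounded set.
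\end{proof}

\subsection{Membership in \texorpdfstring{$\Xi$}{Xi}}

Fix $g\neq1$ in $G$. Apply Proposition~\ref{Prop:Flat} to $A=\langle g\rangle$, and keep its notation. Write
\[g=h_1\cdots h_k\quad\text{with }1\neq h_i\in G(x,S_i),\qquad F_i=F(x,S_i),\qquad U_i=[F_i].\]
Let $\cH_i$ be the set of members of $\cH$ with labels in $S_i$.

\begin{lemma}[Long overlaps contain every label]\label{Lem:Chain}
There is a constant $C$ such that, if more than $C$ members of $\cH_i$ cross a factor $K$, then the type of $K$ contains $S_i$.
\end{lemma}

\begin{proof}
Identify $\Pi$ with $\R$ so that $g$ translates by $\ell>0$. For $H\in\cH$, let $t(H)\in\R$ be its trace, and let $\vec H$ be whichever of $H^\pm$ contains $(t(H),\infty)$. Suppose that $J,J'\in\cH$ have equal or adjacent labels and that $t(J)<t(J')$. Then $J$ and $J'$ do not cross. Three of the four intersections of their sides meet $\Pi$, so the fourth is empty. That is,
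\begin{equation}\label{Eq:Nested}
\vec J\supseteq\vec{J'}.
\end{equation}

Put $s=\#S$. The set $\cH$ is $g$-invariant, and a compact segment meets only finitely many hyperplanes. So there is a $C$ such that at most $C$ members of $\cH$ have their traces in any closed interval of length $2s\ell$. If more than $C$ members of $\cH_i$ cross $K$, then two of them, $H_0$ and $H_{2s}$, satisfy $t(H_{2s})>t(H_0)+2s\ell$.

Let $e\in S_i$. Since $S_i$ is connected, there is a sequence $e_0,\dots,e_{2s}$ in $S_i$ from the label of $H_0$ to the label of $H_{2s}$, with $e_s=e$ and with consecutive terms equal or adjacent. By $g$-invariance, we can choose in turn, for $0<j<2s$, a hyperplane $H_j\in\cH$ with label $e_j$ and
\[t(H_{j-1})<t(H_j)\leq t(H_{j-1})+\ell.\]
Then also $t(H_{2s-1})<t(H_{2s})$, so \eqref{Eq:Nested} gives $\vec H_0\supseteq\vec H_s\supseteq\vec H_{2s}$. The factor $K$ has a vertex outside $\vec H_0$ and a vertex in $\vec H_{2s}$. Hence $H_s$ crosses $K$, and $e$ occurs in $K$.
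\end{proof}

\begin{proposition}[Active domains]\label{Prop:Active}
We have $\B(g)=\{U_1,\dots,U_k\}$, and $h_i$ is strongly fully supported on $U_i$.
\end{proposition}

\begin{proof}
Let $V\in\B(g)$. The orbit $\langle g\rangle x$ lies in $F(x,S)$. By Lemma~\ref{Lem:Domains}(3) and~(4), $V$ has a representative $K\subseteq F(x,S)$ whose type lies in a single $S_i$. The orbit has infinitely many gates in $K$. So infinitely many members of $\cH$ cross $K$, by \ref{C:Gate} and Proposition~\ref{Prop:Flat}(1), and they all lie in $\cH_i$. By Lemma~\ref{Lem:Chain}, $K$ has type $S_i$. Thus $K$ is a fiber of $F(x,S)$ parallel to $F_i$, and $V=U_i$.

Conversely, fix $i$. To each vertex of $\cC U_i$ assign a factor inside $F_i$: to a hyperplane its carrier in $F_i$, and to a cone vertex a representative of its domain. Adjacent vertices receive factors that meet.

None of these factors has type $S_i$. For a cone vertex, this is because the factor is properly contained in $F_i$. For a hyperplane with label $e$, the carrier has no label adjacent to $e$. But $S_i$ contains such a label: it is connected, and it is not a single edge since $F_i$ contains the infinite orbit $\langle h_i\rangle x$. By Lemma~\ref{Lem:Chain}, each assigned factor is crossed by at most $C$ members of $\cH_i$.

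Let $D_m$ be the distance in $\cC U_i$ between $\pi_{U_i}(x)$ and $\pi_{U_i}(h_i^mx)$. A path of that length gives at most $D_m+1$ assigned factors whose union is connected and contains $x$ and $h_i^mx$. Every hyperplane separating these two vertices crosses one of those factors. It also separates $x$ from $g^mx$, so it lies in $\cH_i$. Therefore
\[d(x,h_i^mx)\leq C(D_m+1).\]
Since $h_i$ has infinite order, $D_m$ is unbounded, and $U_i\in\B(h_i)$. Since $\frg_{F_i}(g^mx)=h_i^mx$, we also have $U_i\in\B(g)$. Finally, $h_i\in G_{U_i}$ by Lemma~\ref{Lem:Domains}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The first assertion is Proposition~\ref{Prop:FS}. We check the three properties in Definition~\ref{Def:Xi}.

(1) Let $U=[F]$, where $F=F(x,S)$ has type $S$. The group $G_U=G(x,S)$ acts on $F$ by deck transformations, with compact quotient $Y(x,S)$. Each domain in $\frS_U$ has the form $[F(y,T)]$ with $y\in F$ and $T\subseteq S$, and there are finitely many such pairs $(y,T)$ modulo $G_U$.

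(2) This is Proposition~\ref{Prop:Active}, with no need to take a power.

(3) If $U\bot V$, then Lemma~\ref{Lem:Domains} gives $G_U=G(y,S)$ and $G_V=G(y,T)$ for a common vertex $y$, with $T\subseteq S^\perp$. These groups commute by Lemma~\ref{Lem:Basic}(2).
\end{proof}

\section{Application to the rank of graph braid groups}\label{Sec:Rank}

\begin{proof}[Proof of Theorem~\ref{Thm:Rank}]
Neither side of the formula changes under subdivision. Divide every edge of $\Graf$ into $n+3$ edges, so that $G\cong\GBG_n(\Graf)$ by Theorem~\ref{Thm:Abrams}.

\smallskip
\noindent\emph{Upper bound.}
Suppose that $G$ contains $\Z^r$ with $r\geq1$. Proposition~\ref{Prop:Flat} gives a vertex $x$ and pairwise disjoint connected subgraphs $\sfL_1,\dots,\sfL_k$, with edge sets $S_1,\dots,S_k$, such that $k\geq r$ and
\[\pi_1\UD_{m_i}(\sfL_i)\cong G(x,S_i)\neq1.\]
Here $m_i$ is the number of particles that $x$ places on $\sfL_i$. In particular, $m_i\geq1$.

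If $\sfL_i$ contains a cycle, select one. Otherwise $\sfL_i$ is a tree, and $m_i\geq2$ because $\UD_1(\sfL_i)=\sfL_i$. This tree is not a path. Indeed, for a path, $\UD_{m_i}(\sfL_i)$ is a point or, by Theorem~\ref{Thm:Abrams}, is homotopy equivalent to the convex set $\{0\leq t_1<\dots<t_{m_i}\leq1\}$. So we can select an essential vertex in $\sfL_i$.

We have selected $p$ cycles and $q$ essential vertices, pairwise disjoint, with
\[p+q=k\geq r\qquad\text{and}\qquad p+2q\leq m_1+\dots+m_k\leq n.\]

\smallskip
\noindent\emph{Lower bound.}
If $\Graf$ is a circle $\R/\Z$, the formula gives $1$. Summing the positions of the particles sends a full rotation to a loop of degree $n$ in $\R/\Z$, so the full rotation has infinite order.

Otherwise, take $p$ cycles and $q$ essential vertices as in the statement. At each of these vertices, choose three incident edges of the subdivision. The resulting tripods and the cycles are pairwise disjoint. Since $\Graf$ is connected and is not a circle, some original edge lies in none of the cycles. At least $n$ of its interior vertices avoid the tripods.

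Put one particle on each cycle, two on each tripod, and the remaining $n-p-2q$ on those vertices. Let $x$ lift this configuration, and let $S$ be the set of edges of the cycles and tripods. The two-particle complex of a tripod is a hexagon, so $Y(x,S)$ is a product of $p+q$ circles. Hence $G(x,S)\cong\Z^{p+q}$.
\end{proof}

The formula also gives the rank of the hierarchy, as in \cite{AOP26}.

\begin{corollary}[Rank of the hierarchy]
For connected $\Graf$ and $2\leq n<\#V(\Graf)$, the rank of $(G,\frSLP)$ equals the largest rank of a free abelian subgroup of $G$. If $\Graf$ is sufficiently subdivided for $n$, it is therefore given by Theorem~\ref{Thm:Rank}.
\end{corollary}

\begin{proof}
Let $U_1,\dots,U_k$ be pairwise orthogonal unbounded domains, of types $S_1,\dots,S_k$. The convex subcomplexes $\mathbf P_{U_i}$ meet pairwise, so by the Helly property they share a vertex $x$. Each $G(x,S_i)=G_{U_i}$ acts cocompactly on an unbounded factor, and so contains $\Z$. By Lemma~\ref{Lem:Basic}(2), $G$ contains $\Z^k$.

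Conversely, suppose that $G$ contains $\Z^r$ with $r\geq1$. Proposition~\ref{Prop:Flat} gives at least $r$ pairwise orthogonal domains $[F(x,S_i)]$ and elements $1\neq g_i\in G(x,S_i)$. By Proposition~\ref{Prop:Active}, each $g_i$ has an active domain $V_i$, and $V_i\sqsubseteq[F(x,S_i)]$ by Lemma~\ref{Lem:Domains}(4). The $V_i$ are unbounded and pairwise orthogonal.
\end{proof}

\begin{thebibliography}{AOP26}

\bibitem[Abr00]{Abr00} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem[AO26]{AO26} B.~H. An and S.~Oh, \emph{Cubical structures and the large-scale geometry of graph braid groups}, arXiv:2602.15636.

\bibitem[AOP26]{AOP26} B.~H. An, S.~Oh, and J.~Park, \emph{Hierarchical geometry and right-angled Artin groups in graph braid groups}, arXiv:2609.06589.

\bibitem[BHS17]{BHS17} J.~Behrstock, M.~F. Hagen, and A.~Sisto, \emph{Hierarchically hyperbolic spaces I: Curve complexes for cubical groups}, Geom. Topol. \textbf{21} (2017), 1731--1804.

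\bibitem[Ber21]{Ber21} D.~Berlyne, \emph{Hierarchical hyperbolicity of graph products and graph braid groups}, Ph.D. thesis, City University of New York, 2021.

\bibitem[BH99]{BH99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CS11]{CS11} P.-E. Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem[CW04]{CW04} J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. \textbf{4} (2004), 439--472.

\bibitem[DHS17]{DHS17} M.~G. Durham, M.~F. Hagen, and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{21} (2017), 3659--3758.

\bibitem[Gen21]{Gen21} A.~Genevois, \emph{Negative curvature in graph braid groups}, Internat. J. Algebra Comput. \textbf{31} (2021), 81--116.

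\bibitem[KKP12]{KKP12} J.~H. Kim, K.~H. Ko, and H.~W. Park, \emph{Graph braid groups and right-angled Artin groups}, Trans. Amer. Math. Soc. \textbf{364} (2012), 309--360.

\bibitem[KK14]{KK14} S.-h. Kim and T.~Koberda, \emph{The geometry of the curve graph of a right-angled Artin group}, Internat. J. Algebra Comput. \textbf{24} (2014), 121--169.

\bibitem[OP26]{OP26} S.~Oh and J.~Park, \emph{From algebraic orthogonality to RAAG embedding obstructions in hierarchically hyperbolic groups}, arXiv:2608.09535.

\bibitem[PS14]{PS14} P.~Prue and T.~Scrimshaw, \emph{Abrams's stable equivalence for graph braid groups}, Topology Appl. \textbf{178} (2014), 136--145.

\bibitem[Ser89]{Ser89} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem[WW17]{WW17} D.~T. Wise and D.~J. Woodhouse, \emph{A cubical flat torus theorem and the bounded packing property}, Israel J. Math. \textbf{217} (2017), 263--281.

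\end{thebibliography}

\end{document}
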